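\documentclass[pra,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sound and stability of spin-orbit-coupled Bose superfluids beyond the helicity projection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the quantum-geometric contribution to the sound velocity of a plane-wave condensate to all orders in the interaction within Bogoliubov theory, for any number of bands and arbitrary density-density contact couplings. The other bands enter only through a screened interaction matrix, which we give explicitly. For the spin-orbit-coupled Bose gas we also find the necessary and sufficient condition for stability at all momenta, and prove that it is independent of the second in-plane spin-orbit strength. It corrects the known projected criteria already at leading order. Finally, when the helicity band has two isolated minima, we obtain the weak-coupling boundary of the plane-wave ground state by a lower bound on the energy of all mean-field configurations. For unequal intraspin interactions this boundary is reached while the roton gap is still open.
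\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The quantum geometry of Bloch states, first connected to superfluidity for fermions in a flat band~\cite{peotta}, also governs the long-wavelength physics of Bose condensates. Julku et al. related the sound velocity of a flat-band condensate to the quantum metric~\cite{julku21,julku22}. Suba\c{s}\i\ and Iskin~\cite{si} treated a continuum gas with spin-orbit coupling (SOC). By projecting onto the lower helicity band, they obtained geometric contributions to the sound velocity that are linear in the interaction. They also derived criteria for a long-wavelength instability and for a roton instability towards the stripe phase.

Later work has extended these results in several directions. Iskin applied the projection to general two-band lattices~\cite{iskin23}. Lukin et al. included higher-band corrections for onsite interactions, evaluating the general case numerically~\cite{lukin}. Huhtinen et al. identified a condensate quantum metric that fixes the weak-coupling sound velocity of a uniform flat-band condensate~\cite{huhtinen}. They also resummed the condensate part of the superfluid weight for onsite interactions and real Hamiltonians. It is known as well that sound velocities follow from derivatives of the mean-field energy~\cite{machholm}, and closed forms exist for Raman SOC~\cite{martone}. For Rashba and Weyl SOC, spectra and variational phase diagrams have been studied extensively~\cite{wang,yu,liao12,liao15,wu}. To our knowledge there is no unprojected geometric formula for general interactions, and the exact stability region of the model of Ref.~\cite{si} is unknown.

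Here we remove the projection and obtain three results. First, Eq.~(\ref{eq:sound}) gives the sound velocity of a multiband plane-wave condensate at any interaction strength. It does not require uniform densities or a real Hamiltonian. Second, Eq.~(\ref{eq:rot}) gives the exact stability boundary of the plane wave of Ref.~\cite{si}, for all SOC strengths and all repulsive interactions. The long-wavelength instability reported there for miscible gases does not occur, and the critical SOC strength for an immiscible gas is larger by at least a factor of $\sqrt2$. Third, Eq.~(\ref{eq:gs}) locates the boundary of the plane-wave ground state at weak coupling, without an ansatz for the competing states. It shows that a first-order transition preempts the roton instability. Throughout, ``exact'' means exact within Gross-Pitaevskii and Bogoliubov theory.

We introduce the model in Sec.~\ref{sec:model}. In Sec.~\ref{sec:bog} we derive the sound velocity and then the stability boundary. Section~\ref{sec:gs} compares that boundary with the ground-state transition, and Sec.~\ref{sec:conc} concludes.

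\section{Theoretical Model}
\label{sec:model}

\subsection{Multicomponent Bose Gas}

We set $\hbar=1$ and consider an $M$-component field with grand-potential density
\begin{equation}
\Omega[\psi]=\Big\langle\psi^\dagger h(\mathbf p)\psi
+\frac12\sum_{ab}U_{ab}|\psi_a|^2|\psi_b|^2\Big\rangle .
\end{equation}
Here $\langle\cdots\rangle$ is a spatial average, $\mathbf p=-i\nabla$, and $U$ is real and symmetric. The Hermitian matrix $h(\mathbf k)$ is analytic and includes the chemical potentials. On a lattice, $a$ labels the orbitals of a unit cell.

Let $\psi=\sqrt{n_0}\,\phi\,e^{i\mathbf k_0\cdot\mathbf r}$ with $|\phi|=1$. We rephase the components so that $\phi$ is real, and write $\Phi=\mathrm{diag}(\phi_a)$ and $\rho_a=\phi_a^2$. This state is stationary when $H(\mathbf k_0)\phi=0$, where
\begin{equation}
H(\mathbf k)=h(\mathbf k)+n_0\,\mathrm{diag}(U\rho)
\end{equation}
is the Hartree Hamiltonian. Its Hartree term is held fixed when $\mathbf k$ varies.

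\subsection{Pseudospin-$1/2$ Gas with SOC}
\label{sec:soc}

The model of Ref.~\cite{si} has $h=h_0-\mathrm{diag}(\mu_\uparrow,\mu_\downarrow)$ with
\begin{equation}
h_0(\mathbf k)=\frac{k^2+\alpha_x^2}{2m}+\frac1m\sum_i\alpha_ik_i\sigma_i\ \ge 0 .
\end{equation}
We take $\alpha_x>0$, $0\le\alpha_y,\alpha_z\le\alpha_x$, $U_{\uparrow\uparrow},U_{\downarrow\downarrow}>0$ and $U_{\uparrow\downarrow}\ge0$. The balanced plane wave has $\mathbf k_0=(\alpha_x,0,0)$, $\phi=(-1,1)^{\rm T}/\sqrt2$ and $\mu_\sigma=n_0\sum_{\sigma'}U_{\sigma\sigma'}/2$, so that $H=h_0$. We define
\begin{gather}
g_{0,2}=\frac{U_{\uparrow\uparrow}+U_{\downarrow\downarrow}\pm2U_{\uparrow\downarrow}}4,\qquad
g_1=\frac{U_{\uparrow\uparrow}-U_{\downarrow\downarrow}}4,\qquad
\gamma_j=\frac{mn_0g_j}{\alpha_x^2},\nonumber\\
\lambda_i=\frac{\alpha_i}{\alpha_x},\qquad \lambda=\lambda_z,\qquad
\eta=1-\lambda^2,\qquad \kappa=\frac{2\eta}{1+\eta}.
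\end{gather}
Repulsion implies $\gamma_0>0$ and $\gamma_0\ge|\gamma_2|$.

From Sec.~\ref{sec:roton} on, we measure momentum in units of $2\alpha_x$, energy in units of $2\alpha_x^2/m$ and density in units of $n_0$. Then $h_0=p^2+\frac14+\sum_i\lambda_ip_i\sigma_i$, and the grand potential relative to the balanced plane wave is
\begin{equation}
\mathcal F[\psi]=\mathcal K+\frac14\big\langle\gamma_0\delta^2+2\gamma_1\delta s_z+\gamma_2s_z^2\big\rangle,
\qquad \mathcal K=\langle\psi^\dagger h_0\psi\rangle .
\label{eq:F}
\end{equation}
Here $n=|\psi|^2$, $\delta=n-1$ and $s_a=\psi^\dagger\sigma_a\psi$. Since $4(g_0g_2-g_1^2)=\det U$, we have $\mathcal F\ge0$ whenever $\det U\ge0$. A miscible plane wave is therefore a global minimizer. The nontrivial question is how far SOC stabilizes an immiscible one.

\section{Bogoliubov Theory}
\label{sec:bog}

\subsection{Bogoliubov Spectrum}

The excitation energies are the eigenvalues of $\tau_z\mathbf H_{\mathbf q}$. Here $\tau_z$ acts on the particle and hole amplitudes $(u,v)$, and
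\begin{equation}
\mathbf H_{\mathbf q}=
\begin{pmatrix}H_+&0\\0&H_-^*\end{pmatrix}
+n_0\begin{pmatrix}\Phi\\ \Phi\end{pmatrix}U\begin{pmatrix}\Phi&\Phi\end{pmatrix},
\qquad H_\pm=H(\mathbf k_0\pm\mathbf q).
\label{eq:HB}
\end{equation}
For the balanced plane wave this is the $4\times4$ matrix of Ref.~\cite{si}. We call the condensate stable if $\mathbf H_{\mathbf q}\ge0$ for every $\mathbf q$.

\subsection{Low-Momentum Expansion}
\label{sec:sound}

Suppose that zero is a simple eigenvalue of $H(\mathbf k_0)$. It continues to a band $\xi(\mathbf k)$ with smooth normalized states $\phi_{\mathbf k}$ and populations $\rho_a(\mathbf k)=|\phi_{\mathbf k,a}|^2$. We fix the direction of $\mathbf q$, and denote derivatives along it at $\mathbf k_0$ by primes.

Let $R$ be the inverse of $H(\mathbf k_0)$ on the complement of $\phi$, with $R\phi=0$. We define the interband susceptibility and the screened interaction by
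\begin{equation}
X=\Phi(R+R^*)\Phi,\qquad \widetilde U=(1+n_0UX)^{-1}U .
\label{eq:screen}
\end{equation}
Both are real and symmetric. We assume that the inverse exists, which is automatic if $U\ge0$ and $R\ge0$.

The matrix determinant lemma gives
\begin{gather}
\det(\mathbf H_{\mathbf q}-\omega\tau_z)=\det(H_+-\omega)\det(H_-^*+\omega)\det(1+n_0U\mathcal X),\nonumber\\
\mathcal X=\Phi\big[(H_+-\omega)^{-1}+(H_-^*+\omega)^{-1}\big]\Phi .
\end{gather}
We separate the two poles of the condensate band by writing $\mathcal X=FE^{-1}F^\dagger+X(\omega,q)$, where
\begin{equation}
E=\mathrm{diag}(\xi_+-\omega,\ \xi_-+\omega),\qquad
F=(f_+,f_-)=(\Phi\phi_{\mathbf k_0+\mathbf q},\ \Phi\phi^*_{\mathbf k_0-\mathbf q}),
\end{equation}
and $\xi_\pm=\xi(\mathbf k_0\pm\mathbf q)$. The remainder $X(\omega,q)$ is analytic near the origin, where it equals $X$. Applying the lemma again, we find that the secular determinant is a nonvanishing analytic factor times
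\begin{equation}
\det\big[E+n_0F^\dagger\widetilde U(\omega,q)F\big].
\label{eq:2x2}
\end{equation}
Here $\widetilde U(\omega,q)$ is Eq.~(\ref{eq:screen}) with $X(\omega,q)$ in place of $X$. No band has been discarded.

At $q=0$, Eq.~(\ref{eq:2x2}) equals $-\omega^2$, so exactly two modes are soft. Now put $\omega=cq$ and use $f_++f_-=2\rho+O(q)$ and $f_+-f_-=q\rho'+O(q^2)$. Between the vectors $(1,1)$ and $(1,-1)$, the matrix in Eq.~(\ref{eq:2x2}) has the elements
\begin{equation}
\begin{pmatrix}
4n_0\,\rho\cdot\widetilde U\rho+O(q)&2q(\xi'-c+n_0\,\rho\cdot\widetilde U\rho')+O(q^2)\\
2q(\xi'-c+n_0\,\rho\cdot\widetilde U\rho')+O(q^2)&q^2(\xi''+n_0\,\rho'\cdot\widetilde U\rho')+O(q^3)
\end{pmatrix}.
\end{equation}
Its determinant divided by $q^2$ converges, locally uniformly in $c$, to a quadratic polynomial. By Hurwitz's theorem the two soft modes are
\begin{equation}
\frac{\epsilon_{\pm,\mathbf q}}q=\xi'+n_0\,\rho\cdot\widetilde U\rho'
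\pm\sqrt{n_0\,\rho\cdot\widetilde U\rho\ \big(\xi''+n_0\,\rho'\cdot\widetilde U\rho'\big)}+o(1).
\label{eq:sound}
\end{equation}
This is our first result. At every interaction strength, the geometry enters through the population derivative $\rho'$, and the remaining effect of the other bands is the replacement $U\to\widetilde U$.

The size of the screening is easy to control. Suppose that $U\ge0$ and that the other Hartree bands lie at least $\Delta>0$ above zero at $\mathbf k_0$. Let $\bar U$ be the largest eigenvalue of $\Phi U\Phi$. Then $0\le X\le2\Phi^2/\Delta$, and $\widetilde U=U^{1/2}(1+n_0U^{1/2}XU^{1/2})^{-1}U^{1/2}$ gives
\begin{equation}
\frac U{1+2n_0\bar U/\Delta}\le\widetilde U\le U,\qquad
0\le\rho'\cdot\widetilde U\rho'\le4\bar U\mathcal G .
\end{equation}
Here $\mathcal G$ is the quantum metric along $\mathbf q$. The last step uses $\rho'=2\Phi\,\mathrm{Re}\,\phi'$ and $\mathcal G=|\phi'|^2$ in the gauge $\phi^\dagger\phi'=0$. For onsite interactions and uniform populations, $\rho'\cdot U\rho'$ is proportional to the condensate quantum metric of Ref.~\cite{huhtinen}, where the corresponding weak-coupling bound was found.

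\subsection{Sound Velocity with SOC}

For two components we write $\rho=e_0+\zeta e_1$, with $e_0=(1,1)^{\rm T}/2$, $e_1=(1,-1)^{\rm T}/2$ and polarization $\zeta$. Then $e_i\cdot Ue_j=g_{i+j}$. If $\Delta$ is the band splitting at $\mathbf k_0$, we have $n_0X=\varkappa\,e_1e_1^{\rm T}$ with $\varkappa=2n_0(1-\zeta^2)/\Delta$. Since $X$ has rank at most one, the screened couplings are
\begin{equation}
\tilde g_0=g_0-\frac{\varkappa g_1^2}{1+\varkappa g_2},\qquad
\tilde g_1=\frac{g_1}{1+\varkappa g_2},\qquad
\tilde g_2=\frac{g_2}{1+\varkappa g_2}.
\end{equation}
The balanced plane wave has $\zeta=0$, $\Delta=2\alpha_x^2/m$ and $q\zeta'=-\alpha_zq_z/\alpha_x^2$. For $1+\gamma_2\ne0$, Eq.~(\ref{eq:sound}) becomes
\begin{equation}
\epsilon_{\pm,\mathbf q}=\frac{\alpha_x}m\Bigg\{-\frac{\lambda\gamma_1q_z}{1+\gamma_2}
\pm\sqrt{\Big(\gamma_0-\frac{\gamma_1^2}{1+\gamma_2}\Big)
\Big[q_x^2+(1-\lambda_y^2)q_y^2+\Big(1-\frac{\lambda^2}{1+\gamma_2}\Big)q_z^2\Big]}\Bigg\}+o(q).
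\label{eq:socsound}
\end{equation}
For Weyl SOC (all $\alpha_i=\alpha$) and $\gamma_1=0$, the velocity along $z$ is $(\alpha/m)\sqrt{\gamma_0\gamma_2/(1+\gamma_2)}$. It is linear in the interaction only for $\gamma_2\ll1$, and it crosses over to the ordinary $\sqrt{n_0g_0/m}$ for $\gamma_2\gg1$.

At weak coupling, the square root in Eq.~(\ref{eq:socsound}) reproduces that of Ref.~\cite{si}, but the term outside it is half as large. The reason is that Ref.~\cite{si} replaces $\mu_\sigma$ by its spin average when projecting. This omits $-n_0g_1\sigma_z$, whose lower-band expectation value is $n_0g_1\alpha_zq_z/\alpha_x^2$ to first order. Restoring it removes the discrepancy. It also removes the reported restriction $1/3\le U_{\uparrow\uparrow}/U_{\downarrow\downarrow}\le3$ at $\alpha_z=\alpha_x$ and $U_{\uparrow\downarrow}=0$, as Eq.~(\ref{eq:F}) requires.

Equation~(\ref{eq:sound}) does not need tuned chemical potentials. As an example, take Weyl SOC with $\mu_\uparrow=\mu_\downarrow$ and $|g_1|<g_2$. The Hartree potential is spin independent at $\zeta=-g_1/g_2$, which selects a circle on the sphere $k=\alpha$. Along a meridian, $\xi'=\xi''=0$ and $\zeta'^2=(1-\zeta^2)/\alpha^2$. The velocity is then purely geometric, with
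\begin{equation}
c^2=\frac{n_0^2\,(1-\zeta^2)\det U}{4\,[\alpha^2+mn_0g_2(1-\zeta^2)]}.
\end{equation}

\subsection{Roton Instability}
\label{sec:roton}

We now consider the balanced plane wave at arbitrary $\mathbf q$, in the reduced units of Sec.~\ref{sec:soc}. We use the spin basis $(\phi,\sigma_z\phi)$ and set $A=(u+v)/\sqrt2$, $B=(u-v)/\sqrt2$ and $t=q^2$. The quadratic form of Eq.~(\ref{eq:HB}) is
\begin{gather}
A^\dagger(S+\Gamma)A+B^\dagger SB+2\,\mathrm{Re}\,A^\dagger TB,
\label{eq:form}\\
S=\begin{pmatrix}t&-i\lambda_yq_y\\ i\lambda_yq_y&t+1\end{pmatrix},\qquad
T=\begin{pmatrix}0&\lambda q_z\\ \lambda q_z&2q_x\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}\gamma_0&\gamma_1\\ \gamma_1&\gamma_2\end{pmatrix}.\nonumber
\end{gather}
For $\mathbf q\ne0$ we have $S>0$, and minimizing over $B$ leaves $A^\dagger(K+\Gamma)A$ with $K=S-TS^{-1}T$. Since $h_0\ge0$, also $K\ge0$. Thus $K_{11}+\gamma_0>0$, and stability at $\mathbf q$ is equivalent to $\det(K+\Gamma)\ge0$.

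In the plane $\mathbf q=\sqrt t\,(\cos\theta,0,\sin\theta)$, the elements of $K$ are
\begin{equation}
K_{11}=t-\frac{\lambda^2t\sin^2\theta}{t+1},\qquad
K_{12}=-\frac{\lambda t\sin2\theta}{t+1},\qquad
K_{22}=\frac{(t-1)^2}{t+1}+\Big(\frac{4t}{t+1}-\lambda^2\Big)\sin^2\theta .
\label{eq:K}
\end{equation}
Stability in this plane is therefore equivalent to
\begin{equation}
\gamma_2\ge\gamma_{\rm rot}\equiv\sup_{t>0,\ \theta}
\left[\frac{(\gamma_1+K_{12})^2}{\gamma_0+K_{11}}-K_{22}\right].
\label{eq:rot}
\end{equation}
Our second result is that \emph{Eq.~(\ref{eq:rot}) is necessary and sufficient for stability at all $\mathbf q$, for every $0\le\alpha_y\le\alpha_x$}. This includes Rashba SOC, where a whole ring of degenerate states could become soft.

Only sufficiency remains to be shown, so assume Eq.~(\ref{eq:rot}). The matrix $\mathbf H_{\mathbf q}$ for a given $\lambda_y$ equals the one for $\lambda_y=1$ at $(q_x,\lambda_yq_y,q_z)$, plus $(1-\lambda_y^2)q_y^2$ times the identity. It is thus enough to treat $\lambda_y=1$.

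Put $W=t^2+q_x^2+\eta q_z^2$, so that $\det S=W+\lambda^2q_z^2$ and $\det(S\pm T)=W\pm2tq_x$. Direct multiplication gives
\begin{equation}
K_{11}\det S=tW,\qquad K_{22}\det S=(t+1)W-4tq_x^2,\qquad
\mathrm{Re}\,K_{12}\det S=-2\lambda tq_xq_z .
\end{equation}
Also $\det K\det S=\det(S+T)\det(S-T)$. With $d=\det\Gamma$, the quantity $P=\det S\,\det(K+\Gamma)$ is
\begin{equation}
P=W^2-4t^2q_x^2+\gamma_0[(t+1)W-4tq_x^2]+\gamma_2tW+4\lambda\gamma_1tq_xq_z+d(W+\lambda^2q_z^2).
\end{equation}
Since $P$ is even in $\mathbf q$, we may take $q_x\le0$. We introduce
\begin{equation}
\nu=t+q_x,\qquad \ell=\nu^2+\eta q_z^2,\qquad \tau=2t(t-\nu)\ge0 .
\end{equation}
Then $W=\ell+\tau$, and collecting terms gives
\begin{align}
P&=P_0+(\gamma_0+\gamma_2)\,t\ell
+\tau\big[2\ell+\gamma_0+d+2\gamma_0\nu-2\lambda\gamma_1q_z-(\gamma_0-\gamma_2)t\big],
\label{eq:P}\\
P_0&=\ell^2+(\gamma_0+d)\nu^2+(\eta\gamma_0+d)q_z^2 .\nonumber
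\end{align}
The limit $t\to0$ at $\theta=\pi/2$ in Eq.~(\ref{eq:rot}) yields $\eta\gamma_0+d\ge0$. Hence $P_0\ge0$, which settles the case $q_x=0$.

For $q_x<0$, hold $\nu$ and $q_z$ fixed and increase $t$. Then $q_y^2=t-(t-\nu)^2-q_z^2$ eventually reaches zero. Along this path $\tau$ is positive and increasing, $t/\tau$ is decreasing, and $P_0$ and $\ell$ are constant. Since $\gamma_0\pm\gamma_2\ge0$, each of the three terms of $P/\tau$ in Eq.~(\ref{eq:P}) is nonincreasing. The path ends in the plane $q_y=0$, where $P\ge0$ by assumption. Therefore $P\ge0$ at the starting point. The point $\mathbf q=0$ follows by continuity, which completes the proof.

\subsection{Comparison with the Projected Criterion}
\label{sec:compare}

For $\alpha_z=0$ the supremum lies on the $x$ axis, and
\begin{equation}
\gamma_{\rm rot}=\max_{t\ge0}\left[\frac{\gamma_1^2}{\gamma_0+t}-\frac{(t-1)^2}{t+1}\right].
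\end{equation}
If $\gamma_1\ne0$, the bracket is strictly decreasing for $t\ge1$ and has a negative slope at $t=1$. The instability therefore sets in at a momentum smaller than $2k_0$.

For $\alpha_z=\alpha_x$, the matrix $H_+$ has zero modes on a circle in the $xz$ plane, and their spinors $u$ cover all real directions. With $v=0$ such a mode has energy $u^{\rm T}\Gamma u/2$. Stability is thus equivalent to $\det U\ge0$, and by Eq.~(\ref{eq:F}) also to global minimality.

For general $\alpha_z$, insert $A=(A_1,1)$, $B=(B_1,1)$ and $q_y=0$ in Eq.~(\ref{eq:form}), with $A_1$ and $B_1$ real. Minimizing over $q_x$ and $q_z$ gives
\begin{equation}
\frac{2A_1^2+2B_1^2-\lambda^2(A_1+B_1)^2}{2+A_1^2+B_1^2}+A^{\rm T}\Gamma A .
\end{equation}
For $B_1=\lambda^2A_1/(1+\eta)$ the numerator is $2\kappa A_1^2$, so the fraction is at most $\kappa A_1^2$. Minimizing over $A_1$ shows that, at any coupling,
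\begin{equation}
\gamma_{\rm rot}\ge\frac{\gamma_1^2}{\gamma_0+\kappa}.
\label{eq:nec}
\end{equation}
In the original units, stability therefore requires
\begin{equation}
\Big(\frac{\kappa\alpha_x^2}{mn_0}+U_{\uparrow\uparrow}\Big)
\Big(\frac{\kappa\alpha_x^2}{mn_0}+U_{\downarrow\downarrow}\Big)
\ge\Big(\frac{\kappa\alpha_x^2}{mn_0}+U_{\uparrow\downarrow}\Big)^2,\qquad
\kappa=\frac{2(\alpha_x^2-\alpha_z^2)}{2\alpha_x^2-\alpha_z^2}\le1 .
\label{eq:necphys}
\end{equation}
The criterion of Ref.~\cite{si} has the same form with $\kappa$ replaced by $2$. It therefore underestimates the critical $\alpha_x$ by at least $\sqrt{2/\kappa}$. For instance, $(U_{\uparrow\uparrow},U_{\downarrow\downarrow},U_{\uparrow\downarrow})=(2.1,\,0.1,\,0.9)\,\alpha_x^2/(mn_0)$ satisfies the projected criterion but violates Eq.~(\ref{eq:necphys}) for every $\alpha_z$.

The factor of two at $\alpha_z=0$ has a simple origin. A density wave at $2\mathbf k_0$ couples the condensate to the states with spinor $\phi$ at $3\mathbf k_0$ and at $-\mathbf k_0$. Both cost $2\alpha_x^2/m$, but the second lies in the upper band and is lost in the projection.

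Equation~(\ref{eq:nec}) is sharp at weak coupling. To see this, fix $\lambda<1$ and let $|\gamma_1|\le\gamma_0\equiv\varepsilon\ll1$. We rewrite Eq.~(\ref{eq:rot}) as
\begin{equation}
\gamma_{\rm rot}=\sup_{A_1,t,\theta}\big[-\mathcal Q-\gamma_0A_1^2-2\gamma_1A_1\big],\qquad
\mathcal Q=K_{11}A_1^2+2K_{12}A_1+K_{22}.
\end{equation}
The noninteracting form is affine in $\lambda$ and nonnegative at $\lambda=1$, so $K\ge(1-\lambda)K|_{\lambda=0}$. By Eq.~(\ref{eq:K}), $\mathcal Q$ is then at least a positive constant times $\min\{1,A_1^2+(t-1)^2+\sin^2\theta\}$.

The supremum is nonnegative, whereas $-\gamma_0A_1^2-2\gamma_1A_1\le\min\{\varepsilon,2\varepsilon|A_1|\}$. Hence only points where $A_1$, $t-1$ and $\theta$ (modulo $\pi$) are $O(\varepsilon)$ matter. At such points
\begin{equation}
\mathcal Q=A_1^2-2\lambda A_1\theta+(1+\eta)\theta^2+\frac{(t-1)^2}{t+1}
+(t-1)\,O(\varepsilon^2)+O(\varepsilon^4)\ \ge\ \kappa A_1^2-O(\varepsilon^4).
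\end{equation}
Together with Eq.~(\ref{eq:nec}), this proves
\begin{equation}
\gamma_{\rm rot}=\frac{\gamma_1^2}{\gamma_0+\kappa}+O(\varepsilon^4).
\label{eq:weak}
\end{equation}

\section{Roton Instability vs. Ground-State Transition}
\label{sec:gs}

A stable plane wave need not be the ground state. Let $\gamma_{\rm gs}$ be the smallest $\gamma_2$ for which $\mathcal F[\psi]\ge0$ for every $\psi$ that is periodic in some rectangular box, of any size. Since $\mathcal F$ is nondecreasing in $\gamma_2$, the plane wave is a global minimizer precisely for $\gamma_2\ge\gamma_{\rm gs}$.

Fix $\lambda_y,\lambda_z<1$ and $\beta<1/2$, and suppose that $|\gamma_1|\le\beta\gamma_0$. Near the transition, this last condition only keeps $U_{\uparrow\uparrow}/U_{\downarrow\downarrow}$ away from zero and infinity. We show that for sufficiently small $\varepsilon=\gamma_0$,
\begin{equation}
\gamma_{\rm rot}+\frac{(5+\eta)^2}{32\eta^2}\frac{\gamma_1^4}{\gamma_0}-C\varepsilon^4
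\ \le\ \gamma_{\rm gs}\ \le\ (1+C\varepsilon)\frac{\gamma_1^2}\kappa .
\label{eq:gs}
\end{equation}
The constants $C$ and all $O$ terms below depend only on $\lambda_y$, $\lambda_z$ and $\beta$. In particular they do not depend on the box.

\subsection{Lower Bound on the Energy}

By density it suffices to consider smooth $\psi$. We write $\|\cdot\|^2=\langle|\cdot|^2\rangle$ and introduce
\begin{equation}
D=\frac12+\sum_i\lambda_i\sigma_ip_i,\qquad
\Pi=p_x+\frac{\sigma_x}2=\sigma_x(D-\lambda_y\sigma_yp_y-\lambda\sigma_zp_z).
\end{equation}
Then $\mathcal K=\|D\psi\|^2+(1-\lambda_y^2)\|p_y\psi\|^2+\eta\|p_z\psi\|^2$. Thus $\|D\psi\|$, $\|\Pi\psi\|$, $\|p_y\psi\|$ and $\|p_z\psi\|$ are all $O(\sqrt{\mathcal K})$.

The only term of Eq.~(\ref{eq:F}) that can be negative for $\gamma_2\ge0$ is $\gamma_1\langle\delta s_z\rangle$. To control it at large density, choose a smooth function $\chi(n)$ equal to $n-1$ for $n\le2$. We require its derivative $w=d\chi/dn$ to satisfy $0\le w\le1$ and to vanish for $n\ge3$. We will prove
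\begin{equation}
|\langle\chi s_z\rangle|\le\frac2{\sqrt\kappa}\|s_z\|\sqrt{\mathcal K}+C\mathcal E,\qquad
\mathcal E=\mathcal K+\|\delta\|\sqrt{\mathcal K}.
\label{eq:key}
\end{equation}

The real part of $\psi^\dagger\sigma_zD\psi$ gives the Gordon-type identity
\begin{equation}
s_z=-\partial_xs_y+\lambda_y\partial_ys_x+2\,\mathrm{Re}\,\psi^\dagger(\sigma_zD-\lambda p_z)\psi .
\end{equation}
Multiply it by $\chi$ and average. Because $|\chi|\sqrt n\le C|\delta|$, the last two terms contribute $O(\mathcal E)$. In the first term we integrate by parts and use $\partial_xn=-2\,\mathrm{Im}\,\psi^\dagger\Pi\psi$. With the spin currents $J_i^a=\mathrm{Re}\,\psi^\dagger\sigma_ap_i\psi$, the result is
\begin{equation}
\langle\chi s_z\rangle=-2\big\langle ws_y\big(\mathrm{Im}\,\psi^\dagger\sigma_xD\psi-\lambda_yJ_y^z+\lambda J_z^y\big)\big\rangle+O(\mathcal E).
\label{eq:three}
\end{equation}

We next use the precession of the spin along $x$. In $\partial_x\psi=-\frac i2\sigma_x\psi+i\Pi\psi$, the first term rotates the spin about the $x$ axis at unit rate. Thus $\partial_xs_y=-s_z$, $\partial_xs_z=s_y$ and $\partial_xn=0$, each up to $O(\sqrt n\,|\Pi\psi|)$. Averaging $\partial_x(w^2s_ys_z)$ gives
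\begin{equation}
\big|\,\|ws_y\|^2-\|ws_z\|^2\big|\le C(\|ws_y\|+\|ws_z\|)\sqrt{\mathcal K}.
\end{equation}
Since $|\sqrt n-1|\le|\delta|$, and $|\mathbf s|\le3$ wherever $w\ne0$, it follows that
\begin{equation}
\|w\sqrt n\,s_a\|\le\|s_z\|+C(\sqrt{\mathcal K}+\|\delta\|),\qquad a=y,z .
\label{eq:sy}
\end{equation}

Similarly, let $Z_i=w(s_y+is_z)(J_i^y+iJ_i^z)$ for $i=y,z$. Both brackets precess at unit rate, so $\partial_xZ_i$ equals $2\sqrt{-1}\,Z_i$ plus a remainder. The remainder consists of products of $\Pi\psi$ with $\partial_i\psi$, and of terms linear in $\partial_i\Pi\psi$. Its coefficients are smooth, compactly supported functions of $\psi$. One integration by parts shows that its average is $O(\mathcal K)$, and therefore $\langle Z_i\rangle=O(\mathcal K)$. The real and imaginary parts of this estimate give
\begin{align}
\langle ws_yJ_z^y\rangle&=\tfrac12\langle w(s_yJ_z^y+s_zJ_z^z)\rangle+O(\mathcal K),\nonumber\\
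\langle ws_yJ_y^z\rangle&=\tfrac12\langle w(s_yJ_y^z-s_zJ_y^y)\rangle+O(\mathcal K).
\label{eq:avg}
\end{align}

The right-hand sides can be evaluated with the spinor identity $(\mathbf s\cdot\boldsymbol\sigma)\psi=n\psi$, which implies
\begin{align}
s_yJ_z^y+s_zJ_z^z&=\mathrm{Re}\,\psi^\dagger(n-s_x\sigma_x)p_z\psi,\nonumber\\
s_yJ_y^z-s_zJ_y^y&=\tfrac12(n\,\partial_ys_x-s_x\partial_yn).
\label{eq:fierz}
\end{align}
For the first line we use $|(n-s_x\sigma_x)\psi|^2=n(s_y^2+s_z^2)$. Equations~(\ref{eq:sy}) and~(\ref{eq:avg}) then yield
\begin{equation}
|\langle ws_yJ_z^y\rangle|\le\frac1{\sqrt2}\|s_z\|\,\|p_z\psi\|+C\mathcal E .
\end{equation}
The second line of Eq.~(\ref{eq:fierz}), multiplied by $w$, averages to $\frac12\langle(wn+\chi-1)\partial_ys_x\rangle$. Since $|wn+\chi-1|\sqrt n\le C|\delta|$, we get $\langle ws_yJ_y^z\rangle=O(\mathcal E)$.

Finally, Eq.~(\ref{eq:sy}) bounds the first term inside the average in Eq.~(\ref{eq:three}) by $\|s_z\|\,\|D\psi\|+C\mathcal E$. The Cauchy-Schwarz inequality gives
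\begin{equation}
\|D\psi\|+\frac\lambda{\sqrt2}\|p_z\psi\|\le\sqrt{\Big(1+\frac{\lambda^2}{2\eta}\Big)\mathcal K}=\sqrt{\frac{\mathcal K}\kappa},
\end{equation}
and Eq.~(\ref{eq:key}) follows.

The part removed by the cutoff obeys $|(\delta-\chi)s_z|\le n\max\{n-2,0\}\le\delta^2$. Equations~(\ref{eq:F}) and~(\ref{eq:key}) therefore give
\begin{align}
4\mathcal F&\ge4\mathcal K-\frac{4|\gamma_1|}{\sqrt\kappa}\|s_z\|\sqrt{\mathcal K}+\gamma_2\|s_z\|^2
+(1-2\beta)\varepsilon\|\delta\|^2-C\varepsilon\mathcal E\nonumber\\
&\ge4(1-C'\varepsilon)\mathcal K-\frac{4|\gamma_1|}{\sqrt\kappa}\|s_z\|\sqrt{\mathcal K}+\gamma_2\|s_z\|^2 .
\end{align}
The last expression is nonnegative if $(1-C'\varepsilon)\gamma_2\ge\gamma_1^2/\kappa$. This proves the upper bound in Eq.~(\ref{eq:gs}).

\subsection{Competing Stripe State}

For the lower bound on $\gamma_{\rm gs}$ we use the fully developed stripe
\begin{equation}
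\psi=\sqrt n\,e^{iQz}e^{-i\sigma_x\vartheta/2}|\!\uparrow\rangle,\qquad
n=N+b\cos x,\qquad \vartheta=x+a\sin x .
\end{equation}
It has $s_z=n\cos\vartheta$ and
\begin{equation}
4\mathcal K=\big\langle(\partial_xn)^2/n+n(\partial_x\vartheta-1)^2+4nQ^2+4\lambda Qs_z\big\rangle .
\end{equation}
Take $a$, $b$, $Q$ and $N-1$ to be $O(\varepsilon)$, and $\gamma_2=O(\varepsilon^2)$. With $\bar s=(b-Na)/2$, the averages we need are
\begin{equation}
\langle s_z\rangle=\bar s+O(\varepsilon^3),\qquad
\langle\delta s_z\rangle=(N-1)\bar s+\frac{Nb}2+O(\varepsilon^3),\qquad
\langle s_z^2\rangle=\frac{N^2}2+O(\varepsilon^2).
\end{equation}
We choose $Q=-\lambda\bar s/(2N)$ and $Na=-\lambda^2b/(1+\eta)$, so that $\bar s=b/(1+\eta)$. Then
\begin{equation}
4\mathcal F=\frac{\kappa b^2}{2N}+\gamma_0\Big[(N-1)^2+\frac{b^2}2\Big]
+\gamma_1b\Big[N+\frac{2(N-1)}{1+\eta}\Big]+\frac{\gamma_2N^2}2+O(\varepsilon^4).
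\end{equation}
Now set $b=-\gamma_1/(\gamma_0+\kappa)$ and $\gamma_2=\gamma_1^2/(\gamma_0+\kappa)+\gamma'$, with $\gamma'=O(\varepsilon^3)$. Expanding in $N-1$ gives
\begin{equation}
4\mathcal F=\frac{\gamma'}2-\frac{5+\eta}{4\eta}\gamma_1^2(N-1)+\gamma_0(N-1)^2+O(\varepsilon^4).
\end{equation}
The optimal value $N-1=(5+\eta)\gamma_1^2/(8\eta\gamma_0)$ is indeed $O(\varepsilon)$. It makes $\mathcal F$ negative when $\gamma'<(5+\eta)^2\gamma_1^4/(32\eta^2\gamma_0)-C\varepsilon^4$. With Eq.~(\ref{eq:weak}), this proves the lower bound in Eq.~(\ref{eq:gs}).

At fixed $\gamma_1/\gamma_0\ne0$, Eq.~(\ref{eq:gs}) has two consequences. First, the ground-state boundary in the original units is
\begin{equation}
g_2=\frac{mn_0g_1^2\,(2\alpha_x^2-\alpha_z^2)}{2\alpha_x^2(\alpha_x^2-\alpha_z^2)}\,[1+O(\varepsilon)] .
\end{equation}
Second, the interval $\gamma_{\rm rot}<\gamma_2<\gamma_{\rm gs}$ has a width of order $\varepsilon^3$. Inside it the form~(\ref{eq:form}) is strictly positive for every $\mathbf q\ne0$. Indeed, it exceeds its nonnegative value at $\gamma_{\rm rot}$ by $(\gamma_2-\gamma_{\rm rot})|A_2|^2$, and a null vector with $A_2=0$ is excluded by $K_{11}+\gamma_0>0$.

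The plane wave thus ceases to be the ground state while its roton gap is still open. In this sense the transition is first order, and the roton instability is a spinodal. First-order transitions to stripes are known from variational studies with Raman SOC~\cite{li} and with Weyl SOC in a Zeeman field~\cite{liao15}. In the present case the mechanism is the shift of the mean density of the stripe.

\section{Conclusion}
\label{sec:conc}

We have resummed the geometric contribution to the sound velocity of a multiband plane-wave condensate into a screened interaction. For the spin-orbit-coupled gas, this gives the full crossover from a linear to a square-root dependence on the coupling. We have also found the exact stability region of the balanced plane wave, which is independent of $\alpha_y$. It contains every miscible gas, together with an immiscible window that closes as $\alpha_z\to\alpha_x$. For two isolated band minima and weak coupling, we determined the ground-state boundary to leading order and proved that it precedes the roton instability.

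The ground-state boundary remains undetermined here at strong coupling with $\alpha_z<\alpha_x$, and for the Rashba ring $\alpha_y=\alpha_x>\alpha_z$, where our energy bound does not apply. Corrections from quantum fluctuations are also outside the present analysis.

\begin{thebibliography}{99}
\bibitem{peotta} S. Peotta and P. T\"orm\"a, Nat. Commun. \textbf{6}, 8944 (2015).
\bibitem{julku21} A. Julku, G. M. Bruun, and P. T\"orm\"a, Phys. Rev. Lett. \textbf{127}, 170404 (2021).
\bibitem{julku22} A. Julku, G. Salerno, and P. T\"orm\"a, arXiv:2210.11906.
\bibitem{si} A. L. Suba\c{s}\i\ and M. Iskin, \emph{Quantum-geometric perspective on spin-orbit-coupled Bose superfluids}, arXiv:2110.01385.
\bibitem{iskin23} M. Iskin, Phys. Rev. A \textbf{107}, 023313 (2023).
\bibitem{lukin} I. Lukin, A. Sotnikov, and A. Kruchkov, arXiv:2307.08748.
\bibitem{huhtinen} K.-E. Huhtinen, M. D\"urrnagel, V. Peri, and S. D. Huber, arXiv:2603.08791.
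\bibitem{machholm} M. Machholm, C. J. Pethick, and H. Smith, Phys. Rev. A \textbf{67}, 053613 (2003).
\bibitem{martone} G. I. Martone, Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A \textbf{86}, 063621 (2012).
\bibitem{wang} C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. \textbf{105}, 160403 (2010).
\bibitem{yu} Z.-Q. Yu, arXiv:1304.2690.
\bibitem{liao12} R. Liao et al., arXiv:1209.2897.
\bibitem{liao15} R. Liao, O. Fialko, J. Brand, and U. Z\"ulicke, arXiv:1504.07370.
\bibitem{wu} T. Wu and R. Liao, arXiv:1701.03673.
\bibitem{li} Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. \textbf{108}, 225301 (2012).
\end{thebibliography}

\end{document}
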